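\documentclass[11pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage{booktabs}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Dyes}{\mathcal D_{\rm yes}}
\newcommand{\Dno}{\mathcal D_{\rm no}}

\title{Pass Lower Bounds for Semi-Streaming Matroid Intersection:\\
$\Omega(1/\eps)$ in a Fixed Order and $\Omega(1/\eps^2)$ in Changing Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
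Matroid intersection can be approximated within a factor of $1-\eps$ in the semi-streaming model with $O(\log n/\eps)$ passes, by an algorithm of Quanrud, or with $O(1/\eps^2)$ passes, by a recent auction algorithm of Huang and Kobayashi. Both algorithms work even if the order of the stream changes from pass to pass. We prove that the second bound is optimal for such algorithms, and that the first is optimal up to the factor $\log n$ even if the order never changes.

More precisely, if the order may change between passes, then $\Omega(1/\eps^2)$ passes are necessary for every constant $\eps$. If all passes use the same order, then $\Omega(1/\eps)$ passes are necessary unless an $\Omega(\eps^2)$ fraction of the ground set is stored. This second bound extends to polynomially small $\eps$, and shows that an exact algorithm needs $\tilde\Omega(r^{1/3})$ passes, where $r$ is the optimal value.

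The lower bounds are proved in the model in which the matroid oracles can be queried on stored elements. They hold for randomized algorithms that store polynomially many elements in $r$, make subexponentially many rank queries, have unlimited auxiliary memory, and only have to estimate $r$. The quadratic bound is based on a coupling of two identically distributed random walks in which one walk is ahead on average at every time, but is never ahead twice in a row.
\end{abstract}

\section{Introduction}

Let $\M_1=(E,\I_1)$ and $\M_2=(E,\I_2)$ be matroids on a ground set of $n$ elements. The matroid intersection problem asks for a largest set in $\I_1\cap\I_2$; we write $r$ for its size. The problem contains bipartite matching and many other combinatorial optimization problems, and it is solvable in polynomial time by the work of Edmonds~\cite{Edmonds70}. The matroids are accessed through \emph{independence oracles}, or through the stronger \emph{rank oracles}.

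In the streaming version of the problem, the elements of $E$ are presented one after another in a number of \emph{passes}. An algorithm keeps some of them in memory and can query the oracles about the elements it has kept. It is a \emph{semi-streaming} algorithm if its space is nearly linear in $r$. This paper asks how many passes are needed for a $(1-\eps)$-approximation.

We distinguish two settings. In the \emph{fixed-order} setting, every pass presents the elements in the same adversarial order. In the \emph{changing-order} setting, each pass has its own adversarial order, and all these orders are chosen in advance as part of the input.

\subsection{Previous Work}

\paragraph{Multi-Pass Algorithms.}
For bipartite matching, the auction algorithm of Assadi, Liu, and Tarjan~\cite{ALT21} finds a $(1-\eps)$-approximation in $O(1/\eps^2)$ passes, and several other algorithms do so in $O(\log n/\eps)$ passes~\cite{AG18,Assadi25}. Konrad, Naidu, Walton, and Wang~\cite{KNWW26} recently revisited the auction algorithm and gave a hard instance for it.

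Both pass bounds have been extended to matroid intersection. Huang and Kobayashi~\cite{HK26} gave a deterministic auction algorithm with $O(1/\eps^2)$ passes, $O(r)$ space, and $O(n\log r/\eps^2)$ independence queries. Before their work, the best ratio known with a constant number of passes was $2/3-\eps$, due to Terao~\cite{Terao25}. They also pointed out that the randomized sparsification algorithm of Quanrud~\cite{Quanrud24} can be run with $O(\log n/\eps)$ passes and $O(r\log^2 n/\eps)$ space. Neither of these two algorithms relies on any relation between the orders of different passes, so both work in the changing-order setting. Huang and Kobayashi name a further reduction in the number of passes as an important direction for future work.

\paragraph{Lower Bounds.}
The published streaming lower bounds that we know of come from matching in explicitly given graphs. Assadi, Jiang, and Xiang~\cite{AJX26} showed that one pass cannot beat the ratio $1/2$ by a constant. Guruswami and Onak~\cite{GO16} showed that an exact semi-streaming algorithm needs $\Omega(\log n/\log\log n)$ passes. For constant $\eps$, Assadi and Sundaresan~\cite{AS23} proved a bound of $\Omega(\log(1/\eps))$ passes under a hypothesis on the density of Ruzsa--Szemer\'edi graphs. This is exponentially smaller than the upper bounds above.

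Polynomial lower bounds are known for a different resource, the number of rounds of parallel oracle queries. Karp, Upfal, and Wigderson~\cite{KUW88} showed that $\tilde\Omega(n^{1/3})$ rounds of independence queries are needed to find a base. Chakrabarty, Chen, and Khanna~\cite{CCK21} obtained the same bound for matroid intersection with rank queries. Here $\tilde\Omega(\cdot)$ hides polylogarithmic factors. These results do not bound the number of passes, since a streaming algorithm may ask a long adaptive sequence of queries within one pass.

\subsection{Our Contributions}

We say that an algorithm \emph{holds at most $s$ elements} if it has oracle access to at most $s$ elements at a time, and can gain access to an element only while the stream presents it. We place no limit on its other memory or on its running time, and we allow rank queries. By a $(1-\eps)$-approximation algorithm we mean a randomized algorithm that outputs a number in $[(1-\eps)r,r]$ with probability at least $2/3$. Section~\ref{sec:notation} gives the details.

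Our first result concerns the fixed-order setting.

\begin{restatable}{theorem}{mainfixed}\label{thm:fixed}
There is an absolute constant $C$ with the following property. Let $0<\eps\le 1/16$, and let $\rho,s,n$ be integers with
\[
s\ge\rho\ge C\eps^{-3}\log(1/\eps) \qquad\text{and}\qquad n\ge 34s/\eps^2 .
\]
Consider a $(1-\eps)$-approximation algorithm for matroids of rank at most $\rho$ on $n$ elements that holds at most $s$ elements and makes at most $2^{\eps^3\rho/1000}$ rank queries. Even in the fixed-order setting, the algorithm needs at least $\lfloor 1/(8\eps)\rfloor$ passes.
\end{restatable}

Thus the number of passes in Quanrud's algorithm is optimal up to a factor of $O(\log n)$. Taking $\eps$ as small as the theorem allows gives a polynomial bound for the exact problem.

\begin{corollary}\label{cor:exact}
An exact algorithm that holds $\mathrm{poly}(r,\log n)$ elements and makes $\mathrm{poly}(n)$ rank queries needs $\Omega((\rho/\log\rho)^{1/3})$ passes on some inputs of rank at most $\rho$, even in the fixed-order setting.
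\end{corollary}

Our second and main result is a quadratically larger bound in the changing-order setting.

\begin{restatable}{theorem}{mainchanging}\label{thm:changing}
Let $0<\eps\le 1/500$ and $T=\lfloor 1/(250\eps)\rfloor^2$. There is a constant $C_\eps$ with the following property. Let $\rho,s,n$ be integers with
\[
s\ge\rho\ge C_\eps \qquad\text{and}\qquad n\ge C_\eps\,\rho\,(s/\rho)^T .
\]
Consider a $(1-\eps)$-approximation algorithm for matroids of rank at most $\rho$ on $n$ elements that holds at most $s$ elements and makes at most $2^{\rho/C_\eps}$ rank queries. In the changing-order setting, the algorithm needs at least $T$ passes.
\end{restatable}

Together with~\cite[Theorem~1.3]{HK26}, this determines the best number of passes that depends only on $\eps$.

\begin{corollary}\label{cor:tight}
In the changing-order setting, consider $(1-\eps)$-approximation algorithms that, for each fixed $\eps$, hold $\mathrm{poly}(r,\log n)$ elements, make $\mathrm{poly}(n)$ queries, and use a constant number of passes. The optimal number of passes is $\Theta(1/\eps^2)$.
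\end{corollary}

In this setting, therefore, the number of passes of the auction algorithm cannot be reduced by randomization, by rank queries, or by a polynomial increase in space. Table~\ref{tab:summary} summarizes the results. All our hard instances consist of two laminar matroids. The bounds also apply to independence oracles and to the weighted problem. They do not apply to bipartite matching with explicitly given endpoints, because we use the oracles to hide information.

\begin{table}[tb]
\centering
\caption{Passes for $(1-\eps)$-approximate matroid intersection with polynomially many queries.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\toprule
Result & Passes & Held elements & Order & Range of $\eps$\\
\midrule
Quanrud~\cite{Quanrud24} & $O(\log n/\eps)$ & $O(r\log^2 n/\eps)$ & changing & any\\
Huang--Kobayashi~\cite{HK26} & $O(1/\eps^2)$ & $O(r)$ & changing & any\\
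\textbf{Theorem~\ref{thm:fixed}} & $\Omega(1/\eps)$ & $\eps^2n/34$ & fixed & $\tilde\Omega(r^{-1/3})$\\
\textbf{Theorem~\ref{thm:changing}} & $\Omega(1/\eps^2)$ & $\mathrm{poly}(r,\log n)$ & changing & constant\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Technique}

Each element receives two hidden labels, one for each matroid. A label is a leaf of a forest, and each node of the forest limits how many elements with labels below it may be chosen. The capacity of a node slightly exceeds its proportional share of the capacity of its parent. If the labels in a query are spread proportionally below depth $t$, then the deeper constraints do not affect the answer, and the query reveals nothing about them. Hiding a random partition behind such slack is the idea of the parallel lower bounds in~\cite{KUW88,CCK21}. The chain of hidden parts that we use for Theorem~\ref{thm:fixed} is close in spirit to the construction in~\cite{CCK21}.

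To count passes instead of rounds of queries, we make the informative elements rare. At level $t$, almost all elements are \emph{safe}, meaning that their deeper labels are spread almost proportionally. The algorithm can learn level $t+1$ only by collecting many of the \emph{unsafe} elements of level $t$, and it can recognize these only after it has learned level $t$. We arrange the stream so that, by the time it has collected them, all unsafe elements of level $t+1$ have already gone by. It then gains only one level per pass.

It remains to build instances with many levels. At each level, the safe elements alone should fall short of the optimum by $\eps r$. If each element of the optimal solution is unsafe at most once, this permits about $1/\eps$ levels, which gives Theorem~\ref{thm:fixed}. To go further, an element of the optimal solution has to become unsafe again and again.

For this purpose we let each label be the trajectory of a random walk, and call an element safe when its first walk is not above its second. Safe elements can be extended by giving both walks the same steps. Moreover, every height threshold gives an upper bound on the size of a common independent set of safe elements. If, in the optimal solution, the first walk is ahead by a constant on average, then a threshold certifies a loss that is inversely proportional to the range of the heights. After $T$ steps this range is $O(\sqrt T)$, so we can afford $T=\Theta(1/\eps^2)$ levels.

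We therefore need two walks with identically distributed independent steps, such that the first is ahead on average at every time. In addition, it must never be ahead at two consecutive times, since otherwise one pass could reveal several levels. Delaying a sequence of random bits by one step gives the first property, but a run of ones violates the second. Lemma~\ref{lem:coupling} achieves both by a bijection that delays only the isolated ones.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model and the class of matroids. Section~\ref{sec:levels} gives conditions under which an algorithm learns only one level of the labels per pass. Section~\ref{sec:fixed} applies them to a simple instance and proves Theorem~\ref{thm:fixed}. Section~\ref{sec:changing} constructs the random-walk instance and proves Theorem~\ref{thm:changing}. Section~\ref{sec:conclusion} lists open problems.

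\section{Preliminary}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}

We write $[k]=\{1,\dots,k\}$, and refer to~\cite{Schrijver03} for matroid terminology.

\paragraph{The Streaming Model.}
An input consists of two matroids on $E=[n]$ and one ordering of $E$ for each pass. We number the passes starting from $0$. The algorithm maintains a set of \emph{held} elements, which is initially empty and never has more than $s$ members. It may add an element to this set only while that element is being presented, and may discard elements at any time. At any time it may ask for the rank, in either matroid, of any subset of the held elements. It may remember everything it has seen, including the names of discarded elements and all earlier answers. The bounds on passes and queries are worst-case bounds.

Some restriction of the oracles to stored elements is needed for passes to be a meaningful resource: an algorithm that could query arbitrary subsets of $[n]$ could enumerate the ground set by itself and ignore the stream. Restrictions of this kind also appear in streaming lower bounds for submodular maximization; see, e.g.,~\cite{HKMY22}. The algorithms of~\cite{HK26,Quanrud24} fit this model.

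\paragraph{Labeled Laminar Matroids.}
Fix a rooted forest of depth $T$, in which roots have depth $0$, and an integer \emph{capacity} $c(v)\ge0$ for every node $v$. A leaf is \emph{below} $v$ if it is $v$ or a descendant of $v$. A \emph{labeling} assigns to each element of $E$ a pair of leaves, its first and second \emph{label}. For $i\in\{1,2\}$, a set $I\subseteq E$ is independent in $\M_i$ if
\begin{equation}\label{eq:laminar}
|\{e\in I\mid \text{the $i$-th label of $e$ is below } v\}|\le c(v)
\end{equation}
for every node $v$. This is a laminar matroid, and its rank is at most the total capacity of the roots.

For $0\le t\le T$, let $\M_i^t$ be the matroid that imposes~\eqref{eq:laminar} only for nodes of depth at most $t$. Every independent set of $\M_i$ is independent in $\M_i^t$. The \emph{$t$-type} of a pair of leaves is obtained by replacing each leaf with its ancestor at depth $t$; a leaf of depth less than $t$ is left unchanged. The $t$-type of an element is that of its pair of labels. The $t$-types of the elements determine $\M_1^t$, $\M_2^t$, and the $t'$-types for all $t'\le t$.

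\subsection{Basic Properties}

The next observation follows by summing~\eqref{eq:laminar} over leaves.

\begin{observation}\label{obs:cover}
Let $\mathcal A$ and $\mathcal B$ be sets of leaves such that every element has its first label in $\mathcal A$ or its second label in $\mathcal B$. Then $r\le\sum_{v\in\mathcal A}c(v)+\sum_{v\in\mathcal B}c(v)$.
\end{observation}

We use the following standard forms of the Chernoff and Bernstein inequalities; see, e.g.,~\cite{MU17,BLM13}.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be a sum of independent $\{0,1\}$-valued random variables.
\begin{enumerate}
\item[(1)] If $b\ge 6\,\Ex Z$, then $\Pr[Z\ge b]\le 2^{-b}$.
\item[(2)] If $\Ex Z\le M$ and $0<d\le M$, then $\Pr[|Z-\Ex Z|\ge d]\le 2\exp(-d^2/(3M))$.
\item[(3)] If $\Ex Z\ge 2k$, then $\Pr[Z<k]\le\exp(-k/4)$.
\end{enumerate}
\end{lemma}

\section{One Level of Labels per Pass}\label{sec:levels}

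Fix a forest of depth $T\ge2$ with capacities. Suppose that, for each $t$, the $t$-types are divided into \emph{safe} and \emph{unsafe} ones. An element is \emph{safe at level $t$} if its $t$-type is safe. A distribution over labelings, together with orders for the passes $0,1,\dots,T-2$, is called \emph{$(\delta,b,\pi)$-layered} if different elements are labeled independently and the following conditions hold.
\begin{enumerate}
\item[(L1)] Let $0\le t\le T-2$. Conditioned on its $t$-type, each element is unsafe at level $t+1$ with probability at most $\delta$.
\item[(L2)] Let $0\le t\le T-1$ and $i\in\{1,2\}$, and condition on the $t$-types of all elements. If a fixed set $I$ is independent in $\M_i^t$ and has at most $b$ elements that are unsafe at level $t$, then $I$ is dependent in $\M_i$ with probability at most $\pi$.
\item[(L3)] Let $0\le t\le T-2$. The $t$-types determine the order of pass $t$ and a division of this order into a \emph{prefix} and a \emph{suffix}. With probability one, every element of the prefix is safe at level $t$, and every element of the suffix is safe at level $t+1$.
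\end{enumerate}

\begin{proposition}\label{prop:main}
Let $\Dyes$ and $\Dno$ be $(\delta,b,\pi)$-layered distributions that use the same forest, capacities, safe types, and rules in (L3), and that give the $(T-1)$-types the same distribution. Suppose that, for some $\alpha>0$,
\begin{itemize}
\item under $\Dyes$, we have $r\ge\alpha$ with probability at least $9/10$, and
\item under $\Dno$, we always have $r<(1-\eps)\alpha$.
\end{itemize}
If $b\ge6\delta s$ and $Q\pi+T2^{-b}\le1/20$, then every $(1-\eps)$-approximation algorithm for these inputs that holds at most $s$ elements and makes at most $Q$ queries needs at least $T$ passes.
\end{proposition}

\begin{proof}
Assume that such an algorithm uses only the passes $0,1,\dots,T-2$. We divide its execution into \emph{epochs} $0,1,\dots,T-1$. Epoch $0$ starts with the execution, and for $t\ge1$, epoch $t$ starts just before the suffix of pass $t-1$. Thus the elements presented in epoch $t$ belong to the suffix of pass $t-1$ or to the prefix of pass $t$. By (L3), they are all safe at level $t$.

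Define the \emph{coarse run} to be the execution in which every query of epoch $t$ is answered with the rank in $\M_i^t$ instead of $\M_i$. If this execution is about to exceed a resource bound, it is stopped with output $0$. Fix the random bits of the algorithm. Then, up to the end of epoch $t$, the coarse run is determined by the $t$-types, since these determine both the orders and the answers.

\begin{claim}\label{clm:coarse}
Under either distribution, the true run and the coarse run coincide with probability at least $19/20$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $H_t$ be the set held by the coarse run at the start of epoch $t$, and call $H_t$ \emph{good} if at most $b$ of its elements are unsafe at level $t$. The set $H_0=\emptyset$ is good. For $t\ge1$, the set $H_t$ is determined by the $(t-1)$-types and has at most $s$ elements. Conditioned on these types, the elements remain independent. By (L1) and Lemma~\ref{lem:chernoff}~(1), $H_t$ is good with probability at least $1-2^{-b}$.

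For $j\in[Q]$, let $F_{j,t}$ be the event that $H_t$ is good and the $j$-th query of the coarse run is made in epoch $t$. This event is determined by the $t$-types, and so is the query. Condition on $t$-types for which $F_{j,t}$ occurs, and let the query ask for the rank of $X$ in the $i$-th matroid. Every element of $X$ belongs to $H_t$ or was presented in epoch $t$. Hence at most $b$ elements of $X$ are unsafe at level $t$.

Choose, by a fixed rule, a largest subset $I\subseteq X$ that is independent in $\M_i^t$. By (L2), with probability at least $1-\pi$ the set $I$ is also independent in $\M_i$. In that case $X$ has rank $|I|$ in both matroids, so the coarse answer is correct.

For fixed $j$, the events $F_{j,0},\dots,F_{j,T-1}$ are disjoint. Therefore the probability that some $H_t$ is not good or some answer in the coarse run is incorrect is at most $T2^{-b}+Q\pi\le1/20$. If all its answers are correct, the coarse run is the true run.
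\end{proof}

Say that a run \emph{accepts} if it outputs a number that is at least $(1-\eps)\alpha$. The whole coarse run depends only on the $(T-1)$-types and the random bits, so it accepts with the same probability under $\Dyes$ and $\Dno$. By Claim~\ref{clm:coarse}, the two acceptance probabilities of the true run differ by at most $1/10$. However, the true run accepts with probability at least $\frac9{10}\cdot\frac23=\frac35$ under $\Dyes$, and with probability at most $\frac13$ under $\Dno$. This is a contradiction.
\end{proof}

\section{Linear Lower Bound for a Fixed Order}\label{sec:fixed}

In this section we prove Theorem~\ref{thm:fixed}. The instance hides a chain of $2T$ parts. Each pass uncovers one more part at each end of the chain, and the optimal value depends on whether the two halves are linked in the middle.

\subsection{Instance Description}

Given $\eps,\rho,s,n$ as in the theorem, let
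\[
T=\Big\lfloor\frac1{8\eps}\Big\rfloor,\qquad
\kappa=\Big\lfloor\frac{\rho}{40T^2}\Big\rfloor,\qquad
N=10T\kappa,\qquad
\delta=\frac{\kappa}{12s},\qquad
m=1440\,Ts .
\]
Then $T\ge2$, $(3T+1)N\le\rho\le s$, and $m\delta/6=2N$. We also have $(T+1)m\le2160\,T^2s\le n$.

The forest has two roots, $*$ and $U_0$. For $t\in[T]$, the node $U_{t-1}$ has three children $P_t$, $P'_t$, and $U_t$. The nodes $P_t$ and $P'_t$ are leaves, which we call \emph{parts}. The nodes $*$ and $U_T$ are leaves as well. Give each part \emph{mass} $1$, and give $U_t$ mass $\mu_t=3T-2t$. The capacities are
\[
c(*)=N,\qquad c(P_t)=c(P'_t)=N+2\kappa,\qquad c(U_t)=\mu_tN+t\kappa .
\]
Both matroids have rank at most $(3T+1)N\le\rho$.

Partition $E$ into segments $E_0,E_1,\dots,E_T$, where $|E_t|=m$ for $t\in[T]$, and hence $|E_0|\ge m$. Every pass presents the elements in one fixed order, in which the segments appear as $E_T,E_{T-1},\dots,E_0$.

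The elements are labeled independently. Each element of $E_0$ is \emph{special}, and every other element is special with probability $\delta/3$. An element that is not special draws a leaf $v$ below $U_0$ with probability proportional to its mass, and receives the labels $(v,v)$. The labels of a special element depend on its segment:
\begin{itemize}
\item in $E_0$, they are $(*,P_1)$ or $(P'_1,*)$, each with probability $1/2$;
\item in $E_t$ for $1\le t\le T-1$, they are $(P_t,P_{t+1})$ or $(P'_{t+1},P'_t)$, each with probability $1/2$;
\item in $E_T$, they are $(P_T,P'_T)$ under $\Dyes$, and $(U_T,U_T)$ under $\Dno$.
\end{itemize}
The last two pairs have the same $(T-1)$-type, so the $(T-1)$-types have the same distribution under $\Dyes$ and $\Dno$.

We declare a $t$-type unsafe if exactly one of its two entries is $U_t$. For $t\le T-1$, the elements that are unsafe at level $t$ are then exactly the special elements of $E_t$.

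\subsection{Key Properties}

\begin{lemma}\label{lem:fixedgap}
Under $\Dyes$, we have $r\ge(3T+1)N$ with probability at least $1-(3T+1)e^{-N/4}$. Under $\Dno$, we always have $r\le(3T+\frac12)N$.
\end{lemma}

\begin{proof}
Under $\Dyes$ there are $2T+1$ pairs of labels of special elements. Select $N$ elements with each of these pairs, and $N$ elements with labels $(U_T,U_T)$ from each of $E_1,\dots,E_T$. In each of these $3T+1$ selections, the expected number of available elements is at least $m\delta/6=2N$. By Lemma~\ref{lem:chernoff}~(3), all selections are possible with the stated probability. In either matroid, the selected set has $N$ elements in each part, $N$ elements in $*$, and $TN$ elements in $U_T$. It thus has $\mu_tN$ elements below $U_t$, and is a common independent set.

Under $\Dno$, every element has its first label in $\{P'_1,\dots,P'_T,U_T\}$ or its second label in $\{P_1,\dots,P_T\}$. By Observation~\ref{obs:cover},
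\[
r\le 2T(N+2\kappa)+TN+T\kappa=3TN+5T\kappa=\big(3T+\tfrac12\big)N . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fixedlayered}
Both distributions are $(\delta,\kappa/2,\pi)$-layered, where $\pi=4T\exp(-\kappa/(3840\,T))$.
\end{lemma}

\begin{proof}
For (L3), let the prefix of pass $t$ consist of $E_T,\dots,E_{t+1}$, and let the suffix consist of $E_t,\dots,E_0$. The prefix avoids $E_t$ and the suffix avoids $E_{t+1}$, as required.

Let $t\le T-1$. An element of $E_j$ with $j>t$ has $t$-type $(U_t,U_t)$ whenever it is special, and has this type with probability $\mu_t/(3T)\ge1/3$ otherwise. A special element of $E_j$ with $j\le t$ never has this type. Hence, for every element that can have $t$-type $(U_t,U_t)$,
\begin{equation}\label{eq:special}
\Pr[\text{it is special}\mid\text{its $t$-type is }(U_t,U_t)]\le\delta .
\end{equation}
An element that is unsafe at level $t+1\le T-1$ is special and has $t$-type $(U_t,U_t)$. Thus (L1) follows from~\eqref{eq:special}.

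To prove (L2), condition on the $t$-types and let $I$ be as in that condition, with $b=\kappa/2$. Only the constraints at proper descendants of $U_t$ need to be checked. Let $J$ be the set of elements of $I$ with $t$-type $(U_t,U_t)$, and let $k=|J|$. Every other element of $I$ whose $i$-th label is below $U_t$ is unsafe, so there are at most $\kappa/2$ of them. Since $k\le c(U_t)$ and $t\le T\le\mu_t$, we have
\[
\frac{k}{\mu_t}\le N+\kappa \qquad\text{and}\qquad k\delta\le 3TN\delta\le\frac{\kappa}{12}.
\]

Fix a part below $U_t$. By~\eqref{eq:special}, each element of $J$ has this part as its $i$-th label with a probability that differs from $1/\mu_t$ by at most $\delta$. The number of such elements therefore has mean within $\kappa/12$ of $k/\mu_t$, and this mean is at most $2N$. Apply Lemma~\ref{lem:chernoff}~(2) with $M=2N$ and $d=\kappa/8$ to each of the at most $2T$ parts. Except with probability $4T\exp(-\kappa^2/(384N))=\pi$, the number of elements of $J$ in every part below $U_t$ differs from $k/\mu_t$ by at most $\kappa/4$.

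In that case, each such part contains at most $N+\kappa+\kappa/4+\kappa/2\le N+2\kappa$ elements of $I$. For $t'>t$, the number of elements of $I$ below $U_{t'}$ is at most
\begin{align*}
\frac\kappa2+k-2(t'-t)\Big(\frac k{\mu_t}-\frac\kappa4\Big)
&=\frac{\mu_{t'}}{\mu_t}\,k+(t'-t+1)\frac\kappa2\\
&\le\mu_{t'}N+t\kappa+(t'-t)\kappa=c(U_{t'}).
\end{align*}
Hence $I$ is independent in $\M_i$.
\end{proof}

\subsection{Proof for Theorem~\ref{thm:fixed}}

\mainfixed*

\begin{proof}
We apply Proposition~\ref{prop:main} with $\alpha=(3T+1)N$ and $b=\kappa/2=6\delta s$. Since $\eps\le1/(8T)<1/(6T+2)$, we have $(3T+\frac12)N<(1-\eps)\alpha$.

If $C$ is large enough, then $\kappa\ge\rho/(80T^2)$, and so $\kappa/T\ge6\eps^3\rho$. With $Q\le2^{\eps^3\rho/1000}$, Lemma~\ref{lem:fixedlayered} gives
\[
Q\pi\le4T\exp\Big(\frac{\eps^3\rho}{1000}-\frac{\eps^3\rho}{640}\Big).
\]
Recall that $T\le1/\eps$ and $\eps^3\rho\ge C\log(1/\eps)$. For large $C$, each of $Q\pi$, $T2^{-b}$, and $(3T+1)e^{-N/4}$ is thus at most $1/40$. By Lemmas~\ref{lem:fixedgap} and~\ref{lem:fixedlayered}, all assumptions of the proposition hold.
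\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Suppose that the algorithm holds at most $(r\log n)^a$ elements and makes at most $n^a$ queries, where $a$ is a positive integer. Let $s=\rho^{2a}$, $n=34\rho s$, and $\eps=(C'\log\rho/\rho)^{1/3}$, where $C'$ is sufficiently large in terms of $a$. For large $\rho$, Theorem~\ref{thm:fixed} applies and gives the bound.
\end{proof}

\section{Quadratic Lower Bound for Changing Orders}\label{sec:changing}

In this section, a \emph{random bit} equals $1$ with probability $1/4$. For a binary string $x$, let $\|x\|$ be its number of ones, and let $w(x)$ be the probability that independent random bits spell $x$. The empty string has $w$-value $1$.

\subsection{Coupling Two Random Walks}

We first construct the coupling described in the introduction. Positions in a string $x=x_1\cdots x_T$ are read cyclically, so that position $0$ is position $T$.

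\begin{lemma}\label{lem:coupling}
For $T\ge4$, there are a bijection $x\mapsto x'$ of $\{0,1\}^T$ and integers $g_t(x)$, indexed by $t$ modulo $T$, with the following properties.
\begin{enumerate}
\item[(1)] For all $x$, we have $\|x'\|=\|x\|$, and hence $w(x')=w(x)$.
\item[(2)] For all $x$ and $t$, we have $g_t(x)-g_{t-1}(x)=x_t-x'_t$.
\item[(3)] For all $x$ and $t$, we have $g_t(x)\le1$. If $g_t(x)=1$, then $g_{t+1}(x)=0$.
\item[(4)] If $x$ consists of independent random bits, then $\Ex\, g_0(x)\ge1/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_j$ be the word $1^j0$, for $j\ge0$. Cutting after every zero decomposes any cyclic string that contains a zero into such words, and this decomposition is unique. Call $x$ \emph{exceptional} if it contains no zero or all its words equal $W_1$. For exceptional $x$, let $x'=x$ and $g_t(x)=0$ for all $t$.

Every other cyclic string decomposes uniquely into \emph{blocks} $W_1^iW_j$ with $i\ge0$ and $j\ne1$. We obtain $x'$ by rewriting each block, within the positions it occupies, as follows:
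\[
W_1^{\,i}\,W_j\ \longmapsto\ W_j\,W_1^{\,i}.
\]
The string $x'$ consists of the same words as $x$. Hence it is not exceptional, and (1) holds. It also decomposes uniquely into pieces $W_jW_1^i$ with $j\ne1$, so $x$ can be recovered from $x'$. The map is therefore a bijection.

For a position $t$, consider the positions from the start of its block up to and including $t$. Let $g_t(x)$ be the number of ones of $x$ in these positions minus the number of ones of $x'$ in them. This is zero at the last position of each block, which gives (2).

We next examine a single block $W_1^iW_j$. If $j=0$, then $(10)^i0$ becomes $0(10)^i$, and the values of $g$ along the block are $1,0,\dots,1,0,0$, with $i$ ones. If $j\ge2$, then for $k\in[i+j]$, the $k$-th one of the block has position
\[
k+\min\{k-1,i\}\quad\text{in } x,\qquad\text{and}\qquad k+\max\{0,k-j\}\quad\text{in } x',
\]
counted from the start of the block. The second number is at most the first, so $g\le0$ throughout the block. This proves (3). Moreover, for $j\ge2$, the sum of $g$ over the block is
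\[
\sum_{k=1}^{i+j}\big(\max\{0,k-j\}-\min\{k-1,i\}\big)
=\frac{i(i+1)}2-\frac{i(i-1)}2-ij=i(1-j),
\]
and the value $i(1-j)$ is also correct for $j=0$.

To prove (4), place a charge of $1-j$ on the first position of each of the $i$ words $W_1$ in each block $W_1^iW_j$. The total charge is $\sum_t g_t(x)$. The construction commutes with cyclic shifts, so $\Ex\,g_0(x)$ equals the expected charge of any fixed position $t$. This charge is $1$ whenever $x_{t-1}x_tx_{t+1}x_{t+2}=0100$, which has probability $27/256$. For $j\ge2$, the charge can be $1-j$ only if, for some $i\ge1$ with $2i+j\le T$, the string reads $(10)^i1^j$ from position $t$ on. This has probability at most $4^{-i-j}$. Therefore,
\[
\Ex\,g_0(x)\ge\frac{27}{256}-\sum_{i\ge1}\sum_{j\ge2}(j-1)4^{-i-j}
=\frac{27}{256}-\frac13\cdot\frac19>\frac1{16}. \qedhere
\]
\end{proof}

\subsection{Instance Description}

Let $\eps,\rho,s,n$ be as in Theorem~\ref{thm:changing}. The parameters
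\[
q=\Big\lfloor\frac1{250\eps}\Big\rfloor\ge2,\qquad T=q^2,\qquad L=7q+1,\qquad D=64(L+2)\,T\,4^T
\]
depend only on $\eps$. We further set
\[
\kappa=\Big\lfloor\frac\rho{(L+1)D}\Big\rfloor,\qquad N=D\kappa,\qquad \delta=\frac\kappa{24s}.
\]
If $C_\eps$ is large enough, then $\kappa\ge\rho/(2(L+1)D)$, and the assumption on $n$ implies that
\begin{equation}\label{eq:nlarge}
n\ge 2\rho\,\big(48(L+1)D\,s/\rho\big)^T\ge2(L+1)N\delta^{-T}.
\end{equation}

\paragraph{The Forest.}
There is an isolated root $*$ with $c(*)=N$. The other nodes are the pairs $(h,x)$, where $h\in[L]$ and $x$ is a binary string of length at most $T$. The depth of $(h,x)$ is the length $t$ of $x$. If $t<T$, its children are $(h,x0)$ and $(h,x1)$. Its capacity and its \emph{height} are
\[
c(h,x)=Nw(x)+t\kappa\qquad\text{and}\qquad\theta(h,x)=h+\|x\| .
\]
Since $4^T$ divides $N$, the numbers $Nw(x)$ are integers. Both matroids have rank at most $(L+1)N\le\rho$.

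A $t$-type is declared safe if it has one of the forms
\[
(u,v)\ \text{ with } u,v\ne * \text{ and } \theta(u)\le\theta(v),\qquad
((1,x),*),\qquad (*,(L,x)).
\]
Appending the same bit to all entries other than $*$ turns a safe $t$-type into a safe $(t+1)$-type.

\paragraph{Planted Pairs.}
For each $x\in\{0,1\}^T$, the following pairs of leaves are called \emph{planted}, and each of them has \emph{weight} $w(x)$:
\begin{itemize}
\item the pair $\big((h,x),(h-g_0(x),x')\big)$, for each $h\in[L]$ such that $h-g_0(x)\in[L]$;
\item the pairs $\big((1,x),*\big)$ and $\big(*,(L,x')\big)$, provided that $g_0(x)=1$.
\end{itemize}

\paragraph{The Labeling.}
Under $\Dyes$, each element is labeled independently as follows. It draws a planted pair $\sigma$ with probability proportional to its weight, takes the $0$-type of $\sigma$, and is initially \emph{faithful}. Then the following two steps are performed for $t=0,1,\dots,T-1$.
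\begin{enumerate}
\item If the element is faithful and its $t$-type is safe, then with probability $1-\delta$ it permanently ceases to be faithful.
\item If the element is faithful, its $(t+1)$-type is that of $\sigma$. Otherwise, one fresh random bit is appended to all entries of its $t$-type other than $*$.
\end{enumerate}
The labels of the element are given by its $T$-type. The distribution $\Dno$ is defined in the same way, except that for $t=T-1$ the probability $1-\delta$ in Step~1 is replaced with $1$. Hence the $(T-1)$-types have the same distribution under $\Dyes$ and $\Dno$.

\paragraph{The Orders.}
The prefix of pass $t$ consists of the elements that are safe at level $t$, and the suffix consists of all other elements. Each of the two is presented in increasing order of the names in $[n]$.

\subsection{Useful Properties}

\begin{lemma}\label{lem:planted}
The planted pairs have the following properties.
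\begin{enumerate}
\item[(1)] If the $t$-type of a planted pair is unsafe and $t<T$, then its $(t+1)$-type is safe.
\item[(2)] For $i\in\{1,2\}$, the planted pairs whose $i$-th entry is a given leaf $(h,x)$ have total weight at most $w(x)$. Those whose $i$-th entry is $*$ have total weight at most $1$.
\item[(3)] The total weight of the planted pairs is at least $L+1/16$ and at most $L+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Planted pairs that contain $*$ are safe at every level. For any other planted pair, Lemma~\ref{lem:coupling}~(2) shows that the first height minus the second height in its $t$-type is
\[
g_0(x)+\sum_{j=1}^t(x_j-x'_j)=g_t(x).
\]
The assertion now follows from Lemma~\ref{lem:coupling}~(3).

(2) Since $x\mapsto x'$ is a bijection, each leaf is the $i$-th entry of at most one planted pair of the first kind. If $g_0(x)=1$, then no pair of the first kind has first entry $(1,x)$, and none has second entry $(L,x')$. Thus a leaf other than $*$ is the $i$-th entry of at most one planted pair in total. Its weight is as claimed, because $w(x')=w(x)$. The pairs with $i$-th entry $*$ have total weight $\Pr[g_0(x)=1]\le1$.

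(3) The upper bound follows from (2). For each $x$, at least $L-|g_0(x)|$ values of $h$ give a pair of the first kind. Since $g_0(x)$ is an integer that is at most $1$, the total weight is at least
\[
L-\Ex\,|g_0(x)|+2\Pr[g_0(x)=1]=L+\Ex\,g_0(x)\ge L+\frac1{16},
\]
by Lemma~\ref{lem:coupling}~(4).
\end{proof}

An element can cease to be faithful only when its type is safe, and it then stays safe at all later levels. An element that is unsafe at level $t$ is therefore faithful, and remains so in the next step. With Lemma~\ref{lem:planted}~(1), this gives the following.

\begin{observation}\label{obs:process}
Let $t<T$. Under either distribution, the following hold for every element.
\begin{enumerate}
\item[(1)] If it is unsafe at level $t$, then it is safe at level $t+1$.
\item[(2)] Conditioned on any safe $t$-type, with probability at least $1-\delta$ it is not faithful after Step~1 for $t$. In that case all its remaining bits are independent random bits, and it is safe at all later levels.
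\end{enumerate}
Moreover, under $\Dno$ every element is safe at level $T$.
\end{observation}

\begin{lemma}\label{lem:changinglayered}
Both distributions are $(\delta,\kappa/4,\pi)$-layered, where $\pi=L\,2^{T+2}\exp(-\kappa/(24D))$.
\end{lemma}

\begin{proof}
Conditions (L1) and (L3) follow from Observation~\ref{obs:process}. To prove (L2), condition on the $t$-types and let $I$ be as in that condition, with $b=\kappa/4$. Let $v=(h,xy)$ be a node of depth greater than $t$, where $u=(h,x)$ is its ancestor at depth $t$. At most $c(u)\le2N$ elements of $I$ have their $i$-th label below $u$.

Let $Z$ be the number of these elements that are safe at level $t$ and have their $i$-th label below $v$. This is a sum of independent indicators. By Observation~\ref{obs:process}~(2), each of them has mean at most $w(y)+\delta$. Since $N\le s$, we obtain
\[
\Ex Z\le c(u)\,(w(y)+\delta)\le Nw(xy)+t\kappa+2N\delta\le c(v)-\kappa+\frac\kappa{12}.
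\]
The unsafe elements of $I$ contribute at most $\kappa/4$ to the left-hand side of~\eqref{eq:laminar}. So the constraint at $v$ can fail only if $Z\ge\Ex Z+\kappa/2$. By Lemma~\ref{lem:chernoff}~(2) with $M=2N$, this has probability at most $2\exp(-\kappa^2/(24N))=2\exp(-\kappa/(24D))$. A union bound over fewer than $L\,2^{T+1}$ nodes completes the proof.
\end{proof}

We next separate the optimal values. This is the only place where the relation $L=\Theta(\sqrt T)$ is needed.

\begin{lemma}\label{lem:changinggap}
Under $\Dyes$, we have $r\ge(L+\frac1{16})N$ with probability at least $1-(L+2)2^Te^{-\kappa/4}$. Under $\Dno$, we always have $r\le(L+\frac1{32})N$.
\end{lemma}

\begin{proof}
Consider $\Dyes$ and a planted pair $\sigma$ of weight $\omega$. By Lemma~\ref{lem:planted}~(3), an element draws $\sigma$ and stays faithful throughout with probability at least $\delta^T\omega/(L+1)$. By~\eqref{eq:nlarge}, the expected number of elements labeled $\sigma$ is at least $2N\omega$. We have $N\omega\ge N4^{-T}\ge\kappa$, and there are at most $(L+2)2^T$ planted pairs. By Lemma~\ref{lem:chernoff}~(3), with the stated probability we can select, for every planted pair, exactly $N\omega$ elements labeled with that pair.

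By Lemma~\ref{lem:planted}~(2), in either matroid the selected set has at most $N$ elements in $*$ and at most $Nw(x)$ elements in each leaf $(h,x)$. It thus has at most $Nw(x)$ elements below every node $(h,x)$, and is a common independent set. By Lemma~\ref{lem:planted}~(3), its size is at least $(L+\frac1{16})N$.

Now consider $\Dno$. Let $\tau=T/4+(L+1)/2$, and define two sets of leaves by
\[
\mathcal A=\{(h,x)\mid\theta(h,x)\le\tau\text{ or }h=1\},\qquad
\mathcal B=\{(h,x)\mid\theta(h,x)>\tau\text{ or }h=L\}.
\]
Every element is safe at level $T$. Hence it has its first label in $\mathcal A$ or its second label in $\mathcal B$, and Observation~\ref{obs:cover} applies.

The $w$-values of all leaves $(h,x)$ add up to $L$. A leaf belongs to both $\mathcal A$ and $\mathcal B$ only in two cases: $h=1$ and $\|x\|-T/4>(L-1)/2$, or $h=L$ and $\|x\|-T/4\le-(L-1)/2$. By Chebyshev's inequality, the $w$-values of these leaves add up to at most
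\[
\Pr\Big[\big|\,\|x\|-T/4\,\big|\ge\frac{7q}2\Big]\le\frac{3q^2/16}{49q^2/4}=\frac3{196}<\frac1{64}.
\]
Since $|\mathcal A|+|\mathcal B|\le(L+2)2^T$, the choice of $D$ gives
\[
r\le\Big(L+\frac1{64}\Big)N+(L+2)2^T\,T\kappa\le\Big(L+\frac1{32}\Big)N . \qedhere
\]
\end{proof}

\subsection{Proof for Theorem~\ref{thm:changing}}

\mainchanging*

\begin{proof}
We apply Proposition~\ref{prop:main} with $\alpha=(L+\frac1{16})N$ and $b=\kappa/4=6\delta s$. Since $q\ge2$, we have $32L+2=224q+34<250q\le1/\eps$. Hence
\[
\Big(L+\frac1{32}\Big)N=\Big(1-\frac1{32L+2}\Big)\alpha<(1-\eps)\alpha .
\]
Recall that $T$, $L$, and $D$ depend only on $\eps$, and that $\kappa\ge\rho/(2(L+1)D)$. If $C_\eps$ is large enough, then $Q\le2^{\rho/C_\eps}$ implies $Q\le\exp(\kappa/(48D))$. Moreover, $\rho\ge C_\eps$ then makes $\kappa$ so large that each of
\[
Q\pi\le L\,2^{T+2}\exp\Big(-\frac\kappa{48D}\Big),\qquad T2^{-\kappa/4},\qquad (L+2)2^Te^{-\kappa/4}
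\]
is at most $1/40$. By Lemmas~\ref{lem:changinglayered} and~\ref{lem:changinggap}, all assumptions of the proposition hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bound is given by the algorithm of~\cite[Theorem~1.3]{HK26}. For the lower bound, fix $\eps\le1/500$, and suppose that an algorithm holds at most $(r\log n)^a$ elements and makes at most $n^a$ queries, where the positive integer $a$ may depend on $\eps$. Let $s=\rho^{2a}$ and $n=\lceil C_\eps\rho^{2aT}\rceil$. For large $\rho$, we have $(\rho\log n)^a\le s$ and $n^a\le2^{\rho/C_\eps}$. Theorem~\ref{thm:changing} then shows that $T=\Omega(1/\eps^2)$ passes are needed.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have determined the pass complexity of $(1-\eps)$-approximate matroid intersection with polynomially many queries up to a constant factor for constant $\eps$ and changing orders, and up to a factor of $O(\log n)$ for a fixed order and $\eps=\tilde\Omega(r^{-1/3})$.

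For a fixed order, the best number of passes that depends only on $\eps$ still lies between $\Omega(1/\eps)$ and $O(1/\eps^2)$. By Theorem~\ref{thm:changing}, an algorithm in our model with polynomially many queries and $o(1/\eps^2)$ passes must make use of the fact that the order repeats.

Our proofs need the bound on the number of queries, since exhaustive search on the held elements would expose their labels. We do not know whether the same lower bounds hold when queries are free. We also leave open whether the coupling of Lemma~\ref{lem:coupling} can be used to prove lower bounds for explicitly given bipartite graphs.

\end{document}
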